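\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dtp}{\otimes^{\mathbf{L}}}
\newcommand{\prl}{\varprojlim\nolimits}
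\newcommand{\drl}{\varinjlim\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title{\textbf{Poitou--Tate sequence via id\`ele classes over $p$-adic function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tian's $12$-term Poitou--Tate exact sequence for a two-term complex of tori over the function field of a $p$-adic curve.
The sequence is obtained from the long exact sequence of a mapping cone, by completing one half and taking torsion subgroups in the other.
No hypothesis on the kernel or the cokernel of the complex is needed, and the duality of Tate--Shafarevich groups comes out as a corollary.
\end{abstract}

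\section*{Introduction}

Arithmetic duality for a curve over a $p$-adic field goes back to Lichtenbaum's duality \cite{Lic69} between its Picard and Brauer groups, which Scheiderer and van Hamel \cite{SvH03} extended to tori.
Over the function field $K$ of such a curve, Harari and Szamuely \cite{HSz16} proved a duality for the Tate--Shafarevich groups of tori, and with Scheiderer \cite{HSSz15} they obtained Poitou--Tate sequences for finite modules and for tori.
Two-term complexes of tori, which account for groups of multiplicative type and for the abelianized cohomology of reductive groups, were then studied by Izquierdo \cite{Izq16} and Tian \cite{Tia19a,Tia19b}.
The purpose of this paper is to give a simpler proof of the main theorem of \cite{Tia19b}.

Here is the statement.
Write $K=k(X)$, where $k$ is a finite extension of $\Q_p$ and $X$ is a smooth projective geometrically integral $k$-curve, with set of closed points $X^{(1)}$.
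Consider a complex of $K$-tori $C=[T_1\xrightarrow{\rho}T_2]$ and the complex of dual tori $C'=[T_2'\to T_1']$, both in degrees $-1$ and $0$.
Denote by $\PP^i(K,C)$ the restricted product of the groups $\HH^i(K_v,C)$, $v\in X^{(1)}$, relative to the $\HH^i(\CO_v,C)$, and by $\Sha^i(C)$ the kernel of $\HH^i(K,C)\to\PP^i(K,C)$.
Put $A_\wedge=\prl_n A/n$, and let $A^D$ stand for the continuous dual with values in $\QZ$.

\begin{thm*}
For every $\rho$, there is an exact sequence of topological abelian groups
\begin{equation}\label{PT}
\begin{array}{ccccccccc}
0&\to&\HH^{-1}(K,C)_\wedge&\to&\PP^{-1}(K,C)_\wedge&\to&\HH^2(K,C')^D\\[3pt]
&\to&\HH^0(K,C)_\wedge&\to&\PP^0(K,C)_\wedge&\to&\HH^1(K,C')^D\\[3pt]
&\to&\HH^1(K,C)&\to&\PP^1(K,C)_{\tors}&\to&\big(\HH^0(K,C')_\wedge\big)^D\\[3pt]
&\to&\HH^2(K,C)&\to&\PP^2(K,C)_{\tors}&\to&\big(\HH^{-1}(K,C')_\wedge\big)^D&\to&0.
\end{array}
\end{equation}
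The two maps within each row are localization and the sum of the local pairings.
\end{thm*}

Tian \cite[Theorem 3.1]{Tia19b} proved this when $\Ker\rho$ is finite or $\rho$ is surjective, following Demarche's treatment of number fields \cite{Dem11}.
Over global fields these restrictions were removed by Demarche and Harari \cite{DH20}. We know of no earlier proof of the unrestricted statement over $K$.

The proof in \cite{Tia19b} builds the rows of \eqref{PT} one at a time.
It uses a $15$-term sequence with finite coefficients, the annihilators of unramified local classes, and dualities between restricted products, and it treats the two hypotheses on $\rho$ separately.
The rows are then joined by three global duality theorems.
We need none of these results, because we start from a sequence that is already exact.
\begin{itemize}
\item The cone of the localization map gives a long exact sequence
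$\HH^i(K,C)\to\PP^i_h(C)\to\JJ^i(C)\to\HH^{i+1}(K,C)$, where $\PP^i_h$ is the henselian version of $\PP^i$.
We call $\JJ^i(C)$ the id\`ele class cohomology.
\item The groups $\JJ^i(C)$ and $\Hom(\HH^{1-i}(K,C'),\QZ)$ have the same $n$-torsion and the same quotient modulo $n$.
Indeed, Artin--Verdier duality shows that the obstruction is a divisible group, and Maschke's theorem reduces to a single torus the verification that it has finite exponent.
This argument is what makes hypotheses on $\rho$ unnecessary.
\item We cut the long exact sequence at $\Sha^1(C)$, complete the left half, and take torsion subgroups in the right half. Both halves stay exact, and together they form \eqref{PT}.
\end{itemize}
The arithmetic input is Artin--Verdier duality for finite modules and the facts (T1)--(T3) below on a single torus. All of it is also used in \cite{Tia19b}.
We do not use the Poitou--Tate sequences of \cite{HSSz15}; the one for tori is the case $T_1=0$ of the theorem.
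The global duality theorems of \cite{Tia19a,Tia19b} now become consequences.

\begin{cor*}
The groups $\Sha^i(C)$ and $\Sha^{2-i}(C')$ are finite and dual to each other for $i=0,1,2$.
Moreover, $\Sha^0(C)$ is the kernel of $\HH^0(K,C)_\wedge\to\PP^0(K,C)_\wedge$.
\end{cor*}

Several of the ideas are borrowed.
Passing through id\`ele classes is Tate's method over number fields (see \cite[I.4]{Mil06}), and Kottwitz and Shelstad \cite[Appendix C]{KS99} applied it to complexes of tori.
For curves over local fields, the duality between id\`ele classes and $\Br K$ is discussed in \cite{KRS23}.
Poitou--Tate sequences are derived from Artin--Verdier duality in \cite{Ces15,GS18}, and the limit argument in Proposition \ref{finite} is adapted from \cite[Proposition 2.1]{HSSz15}.
Lemma \ref{rigid} starts from the usual comparison of Kummer sequences, as in \cite[Proposition 2.2]{HSz16}.
The use of $\Ext(\QZ,-)$ as a completion functor is classical \cite[Chapter VI]{BK72}.

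\section*{Notations and conventions}

\textbf{Function fields}.
For $v\in X^{(1)}$, the henselization and the completion of the local ring at $v$ are $\CO_v^h\subset\CO_v$. Their fraction fields are $K_v^h\subset K_v$ and their residue field is $\kappa(v)$.
We fix a non-empty affine open subset $X_0\subset X$ over which $T_1$ and $T_2$ extend to tori.
The letters $U$ and $V$ denote non-empty open subsets of $X_0$, and $j_U\colon U\to X$ is the inclusion.
Cohomology is \'etale, and $\HH^i_c(U,-)=\HH^i(X,j_{U!}(-))$.

\textbf{Abelian groups}.
We write ${}_nA$ for the $n$-torsion of $A$, and put $A^*=\Hom(A,\QZ)$.
We have $A^*/n=({}_nA)^*$ and ${}_n(A^*)=(A/n)^*$. For discrete $A$ it follows that
\begin{equation}\label{duals}
(A^*)_{\tors}=(A_\wedge)^D,\qquad\text{and}\qquad (A^*)_\wedge=A^*=A^D\ \text{ if $A$ is torsion}.
\end{equation}
A group is \emph{bounded} if it has finite exponent.
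If $A_{\tors}$ is bounded, then $A^*$ is an extension of the bounded group $(A_{\tors})^*$ by the divisible group $(A/A_{\tors})^*$. Hence
\begin{equation}\label{bdd}
A_{\tors}\text{ bounded}\quad\Longrightarrow\quad A^*\otimes\QZ=0.
\end{equation}
If $B\otimes\QZ=0$, then every torsion-free quotient of $B$ is divisible.
A torsion group $A$ is of \emph{cofinite type} if all ${}_nA$ are finite. This property passes to subquotients.

\textbf{Short complexes}.
A \emph{short complex} is a complex of $X_0$-tori in degrees $-1$ and $0$.
We regard $C$ as one, and keep the same letter for its pull-backs.
We have $C=\Lambda\otimes\gm$, where $\Lambda=[\Lambda_1\to\Lambda_2]$ is the complex of cocharacter lattices.
The dual $T'$ of a torus $T$ has the dual cocharacter lattice.
A torus gives two short complexes $T=[0\to T]$ and $T[1]=[T\to0]$, whose duals are $[T'\to0]$ and $[0\to T']$.
Put $C_n=C\dtp\Z/n\simeq[{}_nT_1\to{}_nT_2][1]$.
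For any cohomological functor $A^\bullet$, the triangle $C\xrightarrow{n}C\to C_n$ gives the \emph{Kummer sequence}
\[0\to A^i(C)/n\to A^i(C_n)\to{}_nA^{i+1}(C)\to0.\]

\textbf{Tori}.
Let $T$ be an $X_0$-torus, split by a finite \'etale cover of degree $d$. We use the following known facts.
\begin{enumerate}[label=(T\arabic*)]
\item Let $R$ be $K$, $K_v^h$ or $K_v$, or else $\CO_v^h$ or $\CO_v$ with $v\in X_0$.
Then $H^0(R,T)_{\tors}$ is finite, because $p$-adic fields have finitely many roots of unity.
The group $H^1(R,T)$ is killed by $d$, by Hilbert's Theorem 90, and $H^i(R,T)$ is torsion for all $i\ge1$.
\item The group $\Sha^2(T)$ is finite, and $H^2(X_0,T)$ is torsion of cofinite type \cite[Corollary 3.3 and Proposition 3.4]{HSz16}.
\item We have $H^i(K,T)=0$ for $i\ge3$.
For $i=3$ this follows from \cite[Corollary 4.10]{SvH03}; see the proof of \cite[Proposition 2.5]{HSSz15}.
For $i>3$ it holds because $K$ has cohomological dimension $3$.
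\end{enumerate}

\textbf{Pairings}.
Evaluation on lattices and the product $\gm\dtp\gm\to\Z(2)[2]$ define a pairing $C\dtp C'\to\Z(2)[3]$, natural in $C$, and hence a pairing $C_n\dtp C'_n\to\Z(2)[4]$ \cite[Chapter 1, \S4]{Izq16}.
The groups $\HH^5_c(V,\Z(2))$ and $\HH^4(K_v,\Z(2))$ are canonically $\QZ$ \cite[Lemmas 1.1 and 2.1]{HSz16}. Cup product therefore gives pairings
\begin{equation}\label{pair}
\HH^{i+1}_c(V,C)\times\HH^{1-i}(V,C')\to\QZ,\qquad
\HH^{i+1}_c(V,C_n)\times\HH^{-i}(V,C'_n)\to\QZ,
\end{equation}
and local pairings $\langle\ ,\ \rangle_v\colon\HH^i(K_v,C)\times\HH^{1-i}(K_v,C')\to\QZ$.
They have the usual formal properties of cup products, up to signs that depend only on the degrees.
Namely, the pairings \eqref{pair} are compatible with shrinking $V$ and with the Kummer sequences, and for $v\notin V$ the boundary map $\delta_v\colon\HH^i(K_v^h,C)\to\HH^{i+1}_c(V,C)$ is adjoint to localization at $v$.

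\section{Preliminaries with finite coefficients}

\subsection{Artin--Verdier duality}

Let $F$ be a finite \'etale commutative group scheme over $V$, and let $F'$ be the sheaf $\underline{\Hom}(F,\QZ(2))$.
Poincar\'e duality over $\bar k$ and Tate duality over $k$ show that $H^i_c(V,F)$ and $H^{4-i}(V,F')$ are finite and dual to each other; see the proof of \cite[Theorem 1.3]{HSz16}.
Taking $F={}_nT_1$ and $F={}_nT_2$ and applying the five lemma, one obtains the following statement.

\begin{prop}[{\cite[Chapter 1, Proposition 4.4]{Izq16}}]\label{AV}
For all $i\in\Z$, the second pairing in \eqref{pair} is a perfect pairing of finite groups.
\end{prop}

\begin{rmk}\label{localfinite}
The groups $\HH^i(\CO_v^h,C_n)$ (for $v\in X_0$) and $\HH^i(K_v^h,C_n)$ are finite, and do not change on passing to $\CO_v$ and $K_v$.
Indeed, they are the cohomology of a bounded complex of finite modules under, respectively, the Galois group of the $p$-adic field $\kappa(v)$ and an extension of that group by $\widehat\Z(1)$. Completion does not alter these groups.
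\end{rmk}

\subsection{Id\`ele class cohomology}

Let $G$ be a bounded below complex of sheaves on $X$, with injective resolution $I$. For $S\subset X^{(1)}$ put
\[
\JJ^i_S(G)=H^i\Big(\Cone\Big(\Gamma(X,I)\to\prod_{v\in S}\Gamma(\CO_v^h,I)\Big)\Big).
\]
This is a cohomological functor of $G$.
Since $\Spec\CO_v^h$ is a filtered limit of affine \'etale $X$-schemes, the complex $\Gamma(\CO_v^h,I)$ computes $\HH^i(\CO_v^h,G)$, and this group equals $\HH^i(\kappa(v),G)$ by \cite[II, Proposition 1.1(b)]{Mil06}.
We get a long exact sequence
\begin{equation}\label{cone}
\cdots\to\HH^i(X,G)\to\prod_{v\in S}\HH^i(\CO_v^h,G)\to\JJ^i_S(G)\to\HH^{i+1}(X,G)\to\cdots,
\end{equation}
natural in $G$ and compatible with the projections $\JJ^i_S\to\JJ^i_{S'}$ for $S'\subset S$. It has two immediate consequences.
\begin{enumerate}[label=(\alph*)]
\item If $G$ is acyclic outside a finite subset of $S$, the first map in \eqref{cone} is bijective for all $i$, so $\JJ^\bullet_S(G)=0$.
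Hence a morphism that is a quasi-isomorphism outside a finite subset of $S$ induces isomorphisms on $\JJ^\bullet_S$.
\item If $S=X\setminus V$, then $\JJ^i_S(G)\simeq\JJ^i_S(j_{V!}j_V^*G)\simeq\HH^{i+1}_c(V,G)$, by (a) and \eqref{cone}.
By naturality, the projections correspond to the covariant maps of cohomology with compact support.
\end{enumerate}

Now let $F$ be $C$ or $C_n$. Define
\[
\JJ^i(F)=\JJ^i_{X^{(1)}}(Rj_{U*}F),\qquad
\PP^i_U(F)=\prod_{v\in U}\HH^i(\CO_v^h,F)\times\prod_{v\notin U}\HH^i(K_v^h,F),
\]
and $\PP^i_h(F)=\drl_U\PP^i_U(F)$.
By (a), the group $\JJ^i(F)$ does not depend on $U$.
The sequence \eqref{cone} for $G=Rj_{U*}F$, and its direct limit over $U$, are the exact sequences
\begin{gather}
\cdots\to\HH^i(U,F)\to\PP^i_U(F)\to\JJ^i(F)\to\HH^{i+1}(U,F)\to\cdots,\label{lesU}\\
\cdots\to\HH^i(K,F)\to\PP^i_h(F)\to\JJ^i(F)\xrightarrow{\partial}\HH^{i+1}(K,F)\to\cdots.\label{lesK}
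\end{gather}
For instance, $\JJ^0(\gm)$ is the group of henselian id\`eles modulo $K^\times$.

By (b), the projections define a map $\pi\colon\JJ^i(F)\to\prl_V\HH^{i+1}_c(V,F)$.
Cohomology over $K$ is the direct limit of cohomology over the $V$. So $\pi$ and the pairings \eqref{pair} give maps
\[
\theta\colon\JJ^i(C)\to\HH^{1-i}(K,C')^*,\qquad
\theta_n\colon\JJ^i(C_n)\to\HH^{-i}(K,C_n')^*.
\]
They are natural in $C$, and compatible up to sign with the Kummer sequences.
An element $x\in\PP^i_V(C)$ has image $\pm\sum_{v\notin V}\delta_v(x_v)$ in $\HH^{i+1}_c(V,C)$. Therefore
\begin{equation}\label{sum}
\theta(x)(b)=\pm\sum_{v\notin V}\langle x_v,b\rangle_v\qquad\text{for }x\in\PP^i_V(C),\ b\in\HH^{1-i}(V,C').
\end{equation}
The formula remains valid when $V$ shrinks. Thus $\PP^i_h(C)\to\HH^{1-i}(K,C')^*$ is, up to sign, the sum of all the local pairings.

\begin{prop}\label{finite}
The map $\theta_n$ is an isomorphism for all $i$.
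For the resulting profinite topology on $\JJ^i(C_n)$, the map $\partial\colon\JJ^i(C_n)\to\HH^{i+1}(K,C_n)$ has open kernel.
\end{prop}

\begin{proof}
Take $G=Rj_{X_0*}C_n$.
For $S=X\setminus V$, all terms of \eqref{cone} are finite, by (b), Proposition \ref{AV} and Remark \ref{localfinite}.
The inverse limit of these sequences over $V$ is therefore exact.
The sequence \eqref{cone} for $S=X^{(1)}$ maps to this limit, bijectively on the terms $\HH^i(X,G)$ and on the products.
By the five lemma $\pi$ is bijective, and by Proposition \ref{AV} so is $\theta_n$.
Finally, $\partial$ factors through the projection to the finite group $\HH^{i+1}_c(X_0,C_n)$.
\end{proof}

\section{Results with integral coefficients}

\subsection{Reduction to a single torus}

In what follows, a \emph{functor} is an additive functor from short complexes to abelian groups that takes the same value on homotopic morphisms.

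\begin{lem}\label{maschke}
If a functor is bounded on $T$ and on $T[1]$ for each $X_0$-torus $T$, then it is bounded on each short complex.
\end{lem}

\begin{proof}
The Galois action on $\Lambda_1$ and $\Lambda_2$ factors through a finite group.
By Maschke's theorem there is an equivariant map $s\colon\Lambda_2\otimes\Q\to\Lambda_1\otimes\Q$ with $\rho s\rho=\rho$.
Clearing denominators, we find $m\ge1$ and $\sigma\colon T_2\to T_1$ with $\rho\sigma\rho=m\rho$.
This identity says that
\[
C\xrightarrow{\ (1,\;m-\rho\sigma)\ }[T_1\xrightarrow{0}T_2]\xrightarrow{\ (m-\sigma\rho,\;1)\ }C
\]
are morphisms of complexes. The map $\sigma$ is a homotopy between their composite and multiplication by $m$.
So for any functor $A$, multiplication by $m$ on $A(C)$ factors through $A(T_1[1])\oplus A(T_2)$.
\end{proof}

\begin{lem}\label{split}
Let $v\in X_0$, let $R$ be $\CO_v^h$ or $\CO_v$, and let $L$ be its fraction field.
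Then $\HH^i(R,C)\to\HH^i(L,C)$ is split injective, with cokernel $\HH^i(\kappa(v),\Lambda)$.
\end{lem}

\begin{proof}
Let $\tilde R$ be the strict henselization of $R$, and $\tilde L$ its fraction field, which has cohomological dimension $1$.
The tori split over $\tilde R$, and $\gm$ has no higher cohomology over $\tilde R$ or $\tilde L$.
By the Hochschild--Serre spectral sequence, the map in question is obtained by applying $\HH^i(\kappa(v),\Lambda\otimes-)$ to the inclusion $\tilde R^\times\subset\tilde L^\times$.
A uniformizer of $R$ gives an equivariant decomposition $\tilde L^\times=\tilde R^\times\oplus\Z$.
\end{proof}

\begin{lem}\label{list}\hfill
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The group $\HH^i(K,C)$ is torsion for $i\ge1$ and zero for $i\ge3$. All the groups $\Sha^i(C)$ are bounded.
\item For $i\le0$, the group $\HH^i(K,C)$ has bounded torsion subgroup, and $\PP^i_h(C)$ is a product of groups with bounded torsion subgroups.
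\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim follows from (T1), (T3) and the exact sequence $H^i(K,T_2)\to\HH^i(K,C)\to H^{i+1}(K,T_1)$.
For a torus $T$ we have $\Sha^0(T)=0$, and the other $\Sha^i(T)$ are bounded by (T1)--(T3). Now apply Lemma \ref{maschke}.

(2) By (T1) and Lemma \ref{maschke}, the group $\HH^i(R,C)_{\tors}$ is bounded for each of the rings $R=K$, $K_v^h$, $\CO_v^h$.
By Lemma \ref{split},
\[\PP^i_h(C)\simeq\PP^i_{X_0}(C)\times\bigoplus_{v\in X_0}\HH^i(\kappa(v),\Lambda).\]
The direct sum has bounded torsion subgroup, again by Lemma \ref{maschke}.
Indeed, on the cocharacter lattice of a torus split by a cover of degree $d$, the group $H^0(\kappa(v),-)$ is torsion-free and $H^1(\kappa(v),-)$ is killed by $d$.
\end{proof}

\subsection{Duality for id\`ele classes}

The next lemma carries an isomorphism from finite to integral coefficients.

\begin{lem}\label{rigid}
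Let $\phi^i\colon A^i\to B^i$, $i\in\Z$, be morphisms of functors, where $A^i(T[1])\simeq A^{i+1}(T)$ and $B^i(T[1])\simeq B^{i+1}(T)$ for each torus $T$. Assume the following.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For all $C$, $i$ and $n$ there is a diagram with exact rows, commutative up to sign, of the form
\[
\xymatrix@R=16pt{
0\ar[r]&A^i(C)/n\ar[r]\ar[d]_{\phi^i}&\bullet\ar[r]\ar[d]^{\simeq}&{}_nA^{i+1}(C)\ar[r]\ar[d]^{\phi^{i+1}}&0\\
0\ar[r]&B^i(C)/n\ar[r]&\bullet\ar[r]&{}_nB^{i+1}(C)\ar[r]&0.
}
\]
\item For each torus $T$, the group $A^1(T)$ is bounded, and $B^i(T)\otimes\QZ=0$ for $i\ne0$.
\end{enumerate}
Then $\phi^i$ induces isomorphisms $A^i(C)/n\simeq B^i(C)/n$ and ${}_nA^i(C)\simeq{}_nB^i(C)$ for all $C$, $i$ and $n$.
\end{lem}

\begin{proof}
By the snake lemma, each $\phi^i$ is injective modulo $n$ and surjective on $n$-torsion. Moreover, the cokernel of the left vertical map is isomorphic to the kernel of the right one:
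\begin{equation}\label{snake}
(\Coker\phi^i)/n\simeq{}_n(\Ker\phi^{i+1}).
\end{equation}
So we must show that the functor $\Delta=(\Ker\phi^{i+1})_{\tors}$ vanishes, for each $i$.

Suppose that $\phi(a)=nb$, in any degree.
By injectivity modulo $n$ we have $a=na'$.
By surjectivity on $n$-torsion we have $b-\phi(a')=\phi(a'')$ with $na''=0$.
Thus $c=a'+a''$ satisfies $nc=a$ and $\phi(c)=b$.
This shows that $\Coker\phi$ is torsion-free and, on taking $b=0$, that $\Ker\phi$ is divisible.

Hence $\Delta(C)$ is divisible, and it suffices to prove that it is bounded.
By Lemma \ref{maschke} we may assume that $C$ is $T$ or $T[1]$.
Then (ii) says that $A^{i+1}(C)$ is bounded or that $B^i(C)\otimes\QZ=0$.
In the first case the subgroup $\Delta(C)$ is bounded.
In the second case the torsion-free quotient $\Coker\phi^i$ of $B^i(C)$ is divisible, so $\Delta(C)=0$ by \eqref{snake}.
\end{proof}

\begin{thm}\label{duality}
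For all $i$ and $n$, each of the maps
\[
\theta\colon\JJ^i(C)\to\HH^{1-i}(K,C')^*\qquad\text{and}\qquad\PP^i_h(C)\to\PP^i(K,C)
\]
is bijective modulo $n$ and on $n$-torsion.
\end{thm}

\begin{proof}
We check the hypotheses of Lemma \ref{rigid} for $\theta$.
For (i), take the Kummer sequence of $\JJ^\bullet(C)$ and the dual of the Kummer sequence of $\HH^\bullet(K,C')$. The middle map $\theta_n$ is bijective by Proposition \ref{finite}.
For (ii), the sequence $\PP^1_h(T)\to\JJ^1(T)\to\Sha^2(T)$ is exact by \eqref{lesK}, so $\JJ^1(T)$ is bounded by (T1) and (T2).
We also have $B^i(T)=H^{2-i}(K,T')^*$.
For $i\ne0$ the torsion subgroup of $H^{2-i}(K,T')$ is bounded by (T1) and (T3), and \eqref{bdd} applies.

Lemma \ref{rigid} also applies to $\HH^i(K_v^h,C)\to\HH^i(K_v,C)$ and, for $v\in X_0$, to $\HH^i(\CO_v^h,C)\to\HH^i(\CO_v,C)$.
Here (i) follows from Remark \ref{localfinite} and (ii) from (T1).
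The claim for the second map follows, since $A/n$ and ${}_nA$ commute with products and direct limits in $A$.
\end{proof}

\section{The Poitou--Tate sequence}

The groups in \eqref{PT} carry the following topologies.
\begin{itemize}
\item Cohomology groups of $K$ and their quotients are discrete. The dual of a discrete torsion group is profinite.
\item By Lemma \ref{split}, the groups $\PP^i(K,C)/n$ and ${}_n\PP^i(K,C)$ are restricted products of the groups $\HH^i(K_v,C)/n$ and ${}_n\HH^i(K_v,C)$, which are finite by Remark \ref{localfinite}. They have the restricted product topology.
\item Completions have the inverse limit topology. The groups $\PP^i(K,C)_{\tors}=\drl_n{}_n\PP^i(K,C)$ and $(A_\wedge)^D=\drl_n(A/n)^*$ have the direct limit topology.
\end{itemize}

\begin{thm}\label{main}
For every short complex $C$, the maps of \eqref{lesK} induce an exact sequence \eqref{PT} in which all maps are continuous.
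\end{thm}

Write $H^i$, $P^i$ and $J^i$ for $\HH^i(K,C)$, $\PP^i_h(C)$ and $\JJ^i(C)$.
By Theorem \ref{duality} and \eqref{duals} we have
\begin{align*}
P^i_\wedge&\simeq\PP^i(K,C)_\wedge,& J^i_\wedge&\simeq\HH^{1-i}(K,C')^D\quad\text{if }i\le0,\\
P^i_{\tors}&\simeq\PP^i(K,C)_{\tors},& J^i_{\tors}&\simeq\big(\HH^{1-i}(K,C')_\wedge\big)^D.
\end{align*}
Since $\Sha^i(C)$ is torsion, it is also the kernel of $H^i\to P^i$.
We have $H^3=0$ by Lemma \ref{list}, and $\Sha^{-1}(C)=0$ because $T_1(K)\subset T_1(K_v)$.
So \eqref{lesK} breaks into two exact sequences
\begin{gather}
0\to H^{-1}\to P^{-1}\to J^{-1}\to H^0\to P^0\to J^0\to\Sha^1(C)\to0,\label{left}\\
0\to\Sha^1(C)\to H^1\to P^1\to J^1\to H^2\to P^2\to J^2\to0.\label{right}
\end{gather}
Apply $(-)_\wedge$ to \eqref{left} and $(-)_{\tors}$ to \eqref{right}.
Neither operation changes the bounded group $\Sha^1(C)$, so the two results can be spliced.
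This gives the sequence \eqref{PT}, and by \eqref{sum} the maps within its rows are, up to sign, those announced in the introduction.
It remains to check exactness and continuity.

\medskip
\noindent\textbf{Step 1: the sequence \eqref{left} stays exact after completion}.
\medskip

For an abelian group $A$, consider the inverse system of the ${}_nA$, with transition maps $m\colon{}_{mn}A\to{}_nA$.
Writing $\QZ$ as an increasing union of cyclic groups gives $\Hom(\QZ,A)=\prl_n{}_nA$ and a natural exact sequence \cite[Application 3.5.10]{Wei94}
\[0\to\prl_n^1{}_nA\to\Ext(\QZ,A)\to A_\wedge\to0.\]
Call $A$ \emph{tame} if $\prl_n{}_nA=\prl^1_n{}_nA=0$.

Completion preserves the exactness of a sequence $0\to A_1\to\cdots\to A_r\to0$ of tame groups.
To see this, break the sequence into short exact sequences.
Their terms are subgroups of tame groups, so $\Hom(\QZ,-)$ vanishes on them.
Hence $\Ext(\QZ,-)$ keeps each of them exact, and therefore keeps the whole sequence exact.
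On tame groups this functor is $(-)_\wedge$.

We claim that all terms of \eqref{left} are tame.
If $m$ kills $A_{\tors}$, the transition maps ${}_{mn}A\to{}_nA$ are zero, so $A$ is tame.
A product of tame groups is tame, since $\prl$ and $\prl^1$ commute with products.
By Lemma \ref{list}, this covers every term other than $J^{-1}$ and $J^0$.
For $i\le0$, Theorem \ref{duality} identifies the system ${}_nJ^i$ with the system $(B/n)^*$, where $B=\HH^{1-i}(K,C')$ is torsion.
It consists of compact groups and continuous maps, so its $\prl^1$ vanishes. Its limit is $(B\otimes\QZ)^*=0$.

\medskip
\noindent\textbf{Step 2: the sequence \eqref{right} stays exact on torsion subgroups}.
\medskip

For $i=1,2$ the group $H^i$ is torsion, so an element of $P^i$ with torsion image in $J^i$ is itself torsion.
This gives exactness everywhere except at $H^2$, where we need $\partial(J^1_{\tors})=\Sha^2(C)$.
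By Theorem \ref{duality}, Lemma \ref{list}(2) for $C'$, and \eqref{bdd},
\[J^1\otimes\QZ\simeq\HH^0(K,C')^*\otimes\QZ=0.\]
So $J^1/J^1_{\tors}$ is divisible.
Its quotient $\Sha^2(C)/\partial(J^1_{\tors})$ is both divisible and bounded, hence zero.
Thus \eqref{PT} is exact.

\medskip
\noindent\textbf{Step 3: continuity}.
\medskip

We transport the topologies to $P^i/n$, ${}_nP^i$, $J^i/n$ and ${}_nJ^i$ by Theorem \ref{duality}. The last two groups are profinite.

The localization maps have discrete source, or are inverse limits of such maps, so they are continuous.
If $b\in\HH^{1-i}(K,C')$ extends over $V$, then by \eqref{sum} it is orthogonal to the subgroup $\prod_{v\in V}\HH^i(\CO_v^h,C)$ of $P^i$.
Hence $P^i/n\to J^i/n$ and ${}_nP^i\to{}_nJ^i$ are continuous, and so are their limits over $n$.

The Kummer maps $J^i/n\hookrightarrow\JJ^i(C_n)\twoheadrightarrow{}_nJ^{i+1}$ are dual to maps of discrete groups. So they are continuous, and the second is open.
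They commute with $\partial$ up to sign, and $H^0/n$ injects into $\HH^0(K,C_n)$.
By Proposition \ref{finite}, the maps $J^{-1}/n\to H^0/n$ and ${}_nJ^1\to H^2$ therefore have open kernels.
Passing to the limit, we see that the first and third connecting maps are continuous.

There remains $J^0_\wedge\to H^1$. It factors through $J^0/n$, for any $n$ that kills $\Sha^1(C)$.
Let $Z$ and $E$ be the kernel and the image of $\HH^1(X_0,C)\to\PP^1_{X_0}(C)$.
By \eqref{lesU} and the snake lemma, there are exact sequences
\[
\PP^0_{X_0}(C)/n\to J^0/n\to Z/n\to0,\qquad {}_nE\to Z/n\to\HH^1(X_0,C)/n.
\]
The kernel of $J^0/n\to H^1$ contains the image of the compact group $\PP^0_{X_0}(C)/n$.
A closed subgroup of finite index is open, so it suffices to show that $Z/n$ is finite.
The group $\HH^1(X_0,C)/n\subset\HH^1(X_0,C_n)$ is finite, so we only need ${}_nE$ to be finite.
Consider the exact sequence
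\[H^1(X_0,T_2)\to\HH^1(X_0,C)\to H^2(X_0,T_1),\]
and let $E_0$ be the image of $H^1(X_0,T_2)$ in $E$.
By (T1), some $d\ge1$ kills $\PP^1_{X_0}(T_2)$, so $E_0$ is a quotient of the finite group $H^1(X_0,T_2)/d$.
The group $E/E_0$ is a subquotient of $H^2(X_0,T_1)$, so it is of cofinite type by (T2).
Thus ${}_nE$ is finite, and Theorem \ref{main} is proved.\qed

\medskip
Local duality has played no part so far. Combined with Theorem \ref{main}, it yields the global duality theorems.

\begin{cor}\label{sha}
For $i=0,1,2$ there is a perfect pairing of finite groups $\Sha^i(C)\times\Sha^{2-i}(C')\to\QZ$, natural in $C$.
Moreover, $\Sha^0(C)$ maps isomorphically onto the kernel of $\HH^0(K,C)_\wedge\to\PP^0(K,C)_\wedge$.
\end{cor}

\begin{proof}
The map $J^{-1}_\wedge\to H^0_\wedge$ factors through a surjection onto the bounded group $\Sha^0(C)$.
If $n$ kills $H^0_{\tors}$, then $\Sha^0(C)$ injects into the discrete group $H^0/n$.
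By Theorem \ref{main}, this proves the last assertion.
It also shows that for $i=-1$, as for $i=0$, the image of $\PP^i(K,C)_\wedge$ in $\HH^{1-i}(K,C')^D$ is an open subgroup with quotient $\Sha^{i+1}(C)$.
So $\Sha^{i+1}(C)$ is finite, and dual to the group
\[N=\{b\in\HH^{1-i}(K,C') : \langle x,b\rangle_v=0\text{ for all $v$ and all }x\in\HH^i(K_v,C)\}.\]

For a finite module $F$ over $K_v$, the groups $H^j(K_v,F)$ and $H^{3-j}(K_v,F')$ are dual, and for a torus $T$ we have $H^j(K_v,T)=0$ when $j\ge3$ \cite[\S2]{HSz16}.
With the five lemma and (T1), these facts give the hypotheses of Lemma \ref{rigid} for $\HH^i(K_v,C)\to\HH^{1-i}(K_v,C')^*$.
Hence $\HH^i(K_v,C)$ surjects onto $({}_n\HH^{1-i}(K_v,C'))^*$ for every $n$, and no non-zero torsion class is orthogonal to it.
Therefore $N=\Sha^{1-i}(C')$.
This gives the pairings for $\Sha^0(C)$ and $\Sha^1(C)$. Exchanging $C$ and $C'$ gives the one for $\Sha^2(C)$.
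\end{proof}

\begin{rmk}
We compare the maps and topologies with those of \cite{Tia19b}.
\begin{enumerate}[label=(\arabic*)]
\item As there, each connecting map of \eqref{PT} restricts a character to $\Sha^{1-i}(C')$ and then applies an isomorphism $\Sha^{1-i}(C')^*\simeq\Sha^{i+1}(C)$.
For $i=-1,0$ we have just seen this.
For $i=1$, the restriction $(\HH^0(K,C')_\wedge)^D\to\Sha^0(C')^*$ is onto, because $\Sha^0(C')$ injects into some $\HH^0(K,C')/n$.
It kills the image of $\PP^1(K,C)_{\tors}$, which has index $|\Sha^2(C)|=|\Sha^0(C')|$, so this image is its kernel.
In particular, Theorem \ref{main} also holds if the groups $(A_\wedge)^D$ are given the compact-open topology.
\item In \cite[\S3]{Tia19b} the topology of $\PP^i(K,C)_\wedge$ is described as induced from the product of the local groups.
We have read this as referring to the restricted product, as is required by the duality with $\PP^{1-i}(K,C')_{\tors}$ stated there.
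For the plain product topology continuity would fail: take $C=\gm$ over the projective line, and pair with a non-zero element of $\Br k$.
\end{enumerate}
\end{rmk}

\end{document}
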